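# Completeness of the Exact Results for Velocity Correlations in Turbulence with Helicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conservation of energy and of helicity fixes the two-point 3rd order velocity correlator of isotropic turbulence, and yields the "4/5 law" and the "2/15 law". We prove that this list is complete. Consider a polynomial of any degree in the velocities at any finite number of points. If its inertial-range mean is determined by the two fluxes, then it is a combination of the known 3rd order laws and of explicit kinematic identities. One of these identities relates three-point correlations and appears to be new. It also follows that no exact law written with velocity differences at finitely many points can measure the helicity flux.

---

Exact results are rare in the statistical theory of turbulence. The model for all of them is Kolmogorov's law [1],

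$$\langle\delta u_l^3\rangle=-\tfrac45\,\bar\epsilon R. \tag{1}$$

Here $u=u(r)$, $u'=u(r+R)$, $\delta u=u'-u$, $\delta u_l=\delta u\cdot\hat R$, and $\bar\epsilon$ is the mean energy flux. Chkhetiani [2] and L'vov, Podivilov and Procaccia [3] found a second law, which contains the helicity flux $\bar h$. In the form of Ref. [3], the tensor $J^{\alpha,\beta\gamma}(R)=\langle u'^\alpha u^\beta u^\gamma\rangle$ equals

$$J_0^{\alpha,\beta\gamma}=-\frac{\bar\epsilon}{10}\Big(R^\gamma\delta_{\alpha\beta}+R^\beta\delta_{\alpha\gamma}-\frac23R^\alpha\delta_{\beta\gamma}\Big)-\frac{\bar h}{30}\big(\epsilon_{\alpha\beta\delta}R^\gamma+\epsilon_{\alpha\gamma\delta}R^\beta\big)R^\delta . \tag{2}$$

Besides (1), this contains

$$\langle\delta u_l|\delta u|^2\rangle=-\tfrac43\,\bar\epsilon R,\qquad \langle\delta u_l\,\hat R\cdot(u'\times u)\rangle=\tfrac2{15}\,\bar hR^2 . \tag{3}$$

These laws have since been recast and tested numerically [4], and the energy laws have been proved in local and anisotropic forms [5]. Equations for structure functions of every order are known [6], but the higher ones contain undetermined pressure and dissipation terms. The further relation proposed in Ref. [7] also contains the pressure.

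None of this work decides whether another law, of higher order or with more points, remains to be found. The closest completeness results known to us concern a single point. They are the classifications of the homogeneity constraints on the velocity gradient [8] and of the local conservation laws of the Euler equations [9].

In this Letter we settle the question for all orders and all numbers of points. By an *ensemble* we mean a smooth random solution of the Navier–Stokes equations with viscosity $\nu$ and solenoidal force $f$. Velocity, pressure and force are jointly stationary, homogeneous and invariant under proper rotations. They and their derivatives have finite moments. Put

$$\bar\epsilon=\langle f\cdot u\rangle,\quad \bar h=\langle f\cdot\nabla\times u\rangle,\quad U^2=\langle|u|^2\rangle,\quad \Phi^2=\langle|\nabla^2f|^2\rangle .$$

By stationarity, $\bar\epsilon$ and $\bar h$ equal the dissipation rates used in Ref. [3]. An *inertial sequence* is a sequence of ensembles along which $\bar\epsilon$ and $\bar h$ converge and

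$$\nu\to0,\qquad \nu U^2\to0,\qquad \Phi\to0,\qquad \Phi U\to0 . \tag{4}$$

This is the usual limit of small viscosity and large forcing scale, at fixed separations.

Fix limiting fluxes $(\bar\epsilon,\bar h)$ that are attained by at least one inertial sequence. Let $F$ be a polynomial in the velocities $u_i=u(x_i)$ at distinct points $x_1,\dots,x_N$. We call $F$ an *exact law* if $\langle F\rangle$ has the same finite limit along all inertial sequences with these fluxes.

Some polynomials have zero mean for kinematic reasons. We need three kinds. The first kind vanishes by homogeneity and isotropy alone. The second is the familiar consequence of incompressibility

$$\langle u'\cdot\hat R\,|u|^{2j}\rangle=0 . \tag{5}$$

The third concerns a non-degenerate triangle with sides $l_i=x_{i+1}-x_i$, indices being taken modulo 3. Put $p_i=u_i\cdot l_i$, $q_i=u_i\cdot l_{i-1}$ and $Q=p_1p_2p_3-q_1q_2q_3$. We show that $\langle Q\rangle=0$, that is,

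$$\boxed{\;\langle(u_1\cdot l_1)(u_2\cdot l_2)(u_3\cdot l_3)\rangle=\langle(u_1\cdot l_3)(u_2\cdot l_1)(u_3\cdot l_2)\rangle\;} \tag{6}$$

at every Reynolds number, with or without helicity.

**Theorem.** *A polynomial $F$ is an exact law if and only if*

$$\boxed{\;F=F(0)+\sum_j\Big[A_j\,\delta u_l^3+B_j\,\delta u_l|\delta u|^2+C_j\,\delta u_l\,\hat R\cdot(u'\times u)\Big]_j+K\;} \tag{7}$$

*with constants $A_j,B_j,C_j$. The sum runs over the distinct distances $R_j$ between the points, and the $j$th bracket is evaluated on one pair at that distance. The term $K$ is a combination of kinematic identities of the three kinds above.*

The limit of $\langle F\rangle$ is then given by (1) and (3). We first verify that (7) is a law. We then prove the converse by testing $F$ on two families of exact Euler flows, thin columns and Beltrami waves.

To verify (2) under conditions (4) we follow the standard route [3], keeping the errors. Isotropy and incompressibility leave two scalar functions,

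$$J^{\alpha,\beta\gamma}=\frac{\mathcal E-R\mathcal E'}2\hat R^\alpha\hat R^\beta\hat R^\gamma+\frac{2\mathcal E+R\mathcal E'}4\big(\delta_{\alpha\beta}\hat R^\gamma+\delta_{\alpha\gamma}\hat R^\beta\big)-\frac{\mathcal E}2\hat R^\alpha\delta_{\beta\gamma}+\mathcal H\,\big(\epsilon_{\alpha\beta\delta}R^\gamma+\epsilon_{\alpha\gamma\delta}R^\beta\big)R^\delta .$$

Let $dE,dH$ be the spectral measures of $|u|^2$ and $u\cdot\nabla\times u$, and $dW_E,dW_H$ those of $f\cdot u$ and $f\cdot\nabla\times u$. Write $\mathcal Ly=R^{-2}[(R^5y)'/R]'$, and let $j_\ell$ denote the spherical Bessel functions. Stationarity of $\langle u'\cdot u\rangle$ and $\langle(\nabla\times u)'\cdot u\rangle$ gives

$$\tfrac12\mathcal L(\mathcal E/R)=-\!\int\! j_0(\kappa R)\,(dW_E-\nu\kappa^2dE),\qquad 2\mathcal L\mathcal H=-\!\int\! j_0(\kappa R)\,(dW_H-\nu\kappa^2dH).$$

Since $J$ is bounded, we invert $\mathcal L$ by replacing $j_0(x)$ with $\Gamma(x)=j_2(x)/x^2$. This function satisfies $|\Gamma-\frac1{15}|+|x\Gamma'|\le C\min(1,x^2)$ and $|\Gamma|+|\Gamma'|\le C(1+x)^{-3}$. Moreover $|dH|\le\kappa\,dE$, and both $\int\kappa^2|dW_E|$ and $\int\kappa|dW_H|$ are at most $U\Phi$. Hence

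$$|J-J_0|\le C\,(\nu U^2/R+U\Phi R^3), \tag{8}$$

which tends to zero along inertial sequences.

Identity (5) holds because a bounded, isotropic, solenoidal vector function of $R$ vanishes.

For (6) we need some facts about triangles. Three vectors are the velocities of the vertices in a rigid motion exactly when $p_i=q_{i+1}$ for all $i$. Thus the vectors $s_iu_i$ are rigid exactly when $s_ip_i=s_{i+1}q_{i+1}$, a linear system for $s$ with determinant $Q$. The six linear forms $p_i,q_i$ are independent, so $Q$ is irreducible. Since $Q=0$ can be solved for $p_1$, any polynomial that vanishes at the generic real zeros of $Q$ is divisible by $Q$.

On the space of triples $(x_1,x_2,x_3)$ define the 2-forms $\beta_i(v,v')=\det(u(x_i),v_i,v_i')$. They are closed because $\nabla\cdot u=0$. The 6-form $\Omega=\langle\beta_1\wedge\beta_2\wedge\beta_3\rangle$ is therefore closed, and it is invariant under rigid motions. Let $G_1,\dots,G_6$ be the standard generators of these motions.

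By Cartan's formula, the differential of the function $\Omega(G_1,\dots,G_6)$ is a sum of contractions of $\Omega$ with a commutator $[G_a,G_b]$ and the four other generators. Each commutator is zero or, up to sign, one of those four, so every term vanishes. The function is thus constant, and it is zero when the three points coincide.

Before averaging, this function is trilinear in the $u_i$. For nonzero $u_i$ it vanishes exactly when some nonzero rigid motion moves each $x_i$ along $u_i$. It is therefore a nonzero multiple of $Q$. This proves (6), and with it the "if" part of the theorem.

We turn to the converse. A *test flow* is $u=c+V(r-ct)$, where $c$ is constant and $V$ is a smooth steady Euler flow, either periodic or a finite sum of Beltrami waves. Averaged over translations and rotations, it is an ensemble at any viscosity, with $f=-\nu\nabla^2u$.

Take an inertial sequence with the given fluxes. Doubling $u$ and $\nu$, and rescaling time and force accordingly, multiplies both fluxes by 8. Mix the rescaled ensembles, with weight $1/8$, with a fixed test flow of weight $7/8$. The result is an inertial sequence with the original fluxes. Comparing an arbitrary test flow with $u=0$, we find that every exact law satisfies

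$$\langle F\rangle=F(0)\quad\text{for all test flows}. \tag{9}$$

We use nothing else about $F$. Multiples of $(c,V)$ again give test flows, so we may assume that $F$ is homogeneous of degree $n\ge1$.

Call a polynomial *full* if each of its monomials involves all of its vector arguments. Split $F$ into full polynomials on subsets of the points, and share each one equally among the orderings of its subset. Move congruent ordered subsets to a common position, and average over the rotations that fix that position. These steps use only identities of the first kind, and they give

$$\langle F\rangle=\sum_x\big\langle P_x\big(u(x_1),\dots,u(x_M)\big)\big\rangle . \tag{10}$$

Here $x$ runs over finitely many ordered tuples, of various lengths $M$, with centroid at the origin. No two of them are related by a rotation, and each $P_x$ is full. For $g\in SO(3)$ we set $P_{gx}(ga)=P_x(a)$. The family is then unchanged when points and velocities are permuted together. By (6), we may discard all triangle terms that are constant multiples of $Q$.

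Our first test flows are thin columns. In cylindrical coordinates about an axis $e$, a column is

$$V=\chi(\rho/\delta)\,(\sigma e+\sigma'e_\varphi),$$

with $\chi\ge0$ smooth, nonzero and supported in $[\frac12,1]$. It is steady and its pressure vanishes for $\rho>\delta$, so columns in disjoint tubes may be added. For $\sigma'=0$ these are the Mikado flows of Ref. [10].

Let $M\ge2$ be the largest length of a nonzero term of (10). Choose rational vectors $k_1,\dots,k_M$ with zero sum, rational directions $e_i\perp k_i$, and a periodic box in which all $k_i$ are wave vectors. Let $V_i$ be a column about the closed line through the origin along $e_i$, and translate it by $y_i$.

For those $y$ for which the tubes are disjoint, apply (9) to the $2^M$ flows built from $c$ and a subset $S$ of the columns. Add the results with signs $(-1)^{M-|S|}$. A term of (10) survives only if every tube contains one of its points. So only terms of length $M$ survive, with one point in each tube, and $P$ is replaced by its mixed difference

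$$\mathcal DP(c;w)=\sum_S(-1)^{M-|S|}P(c+w^S).$$

Here $w^S_i=w_i$ for $i\in S$ and $w_i^S=0$ otherwise. By the permutation symmetry, the $M!$ assignments of points to tubes contribute equally.

Now multiply by $\exp(i\sum k_i\cdot y_i)$ and integrate over the admitted $y$. For sample points $r+gx_i$ substitute $y_i=r+gx_i-y_i'$. Then $y_i'$ lies in the $i$th untranslated tube, where $\exp(-ik_i\cdot y_i')\to1$ as $\delta\to0$. For almost every $g$ the lines through the points $gx_i$ are disjoint, so the restriction on $y$ disappears in this limit.

Divide by $\delta^{2M}$, use dominated convergence, and compare powers of the $\sigma_i$ and $\sigma_i'$. In the integral of a polynomial over a column, the coefficient of $\sigma^a\sigma'^{2b}$ is a positive multiple of $(e\cdot\partial)^a[\partial^2-(e\cdot\partial)^2]^b$ applied to that polynomial. Taking linear combinations, we obtain

$$\sum_x\int dg\;e^{\,i\sum k_i\cdot gx_i}\,\big[\mathcal A_1\cdots\mathcal A_MP_{gx}\big](c,\dots,c)=0 . \tag{11}$$

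The sum is over tuples of length $M$. Each $\mathcal A_i$ is any operator $(e_i\cdot\partial_i)^a(\partial_i^2)^b$ with $(a,b)\ne(0,0)$, acting on the $i$th velocity. Writing $e_i\parallel k_i\times v_i$, we extend (11) by continuity to all real $v_i$ and all real $k_i$ with zero sum.

We show next that $M\le2$. Suppose that $M\ge3$. Summing Taylor series in (11), we may replace the square bracket by $\mathcal DP_{gx}(c;w)$ with $w_i=k_i\times v_i$. Among the tuples with $P_x\ne0$, choose one with the largest $\sum|x_i|^2$, and write $P=P_x$.

Call $k$ a *self-stress* of $x$ if $\sum k_i=0$ and $\sum x_i\times k_i=0$. The choice $k=x$ is one. For any self-stress the matrix $\Sigma=\sum k_i\otimes x_i$ is symmetric. If $g$ is the rotation by $\theta$ about a unit vector $v$, then

$$\sum k_i\cdot gx_i=\operatorname{tr}\Sigma-(1-\cos\theta)(\operatorname{tr}\Sigma-v\cdot\Sigma v).$$

For $k$ near $x$ this is maximal only when $g$ fixes $x$. Indeed, at $k=x$ the last factor is $\sum|v\times x_i|^2$, and for collinear $x$ the matrix $\Sigma$ remains a multiple of the projector on the line. By the Cauchy–Schwarz inequality and continuity, the other tuples give strictly smaller maxima.

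Replace $k$ by $\lambda k$ in (11), keeping $w$ fixed. The left side is entire in $\lambda$, so we may let $i\lambda\to+\infty$. The maximum then dominates, and

$$\mathcal DP(c;k_1\times v_1,\dots,k_M\times v_M)=0 . \tag{12}$$

This is a polynomial identity, so it holds for all self-stresses of $x$.

Select three of the points, not collinear unless all the points are, and number them $1,2,3$. Let $k$ be a self-stress of these three with no zero entry. Arbitrary forces at the other points can be balanced by forces at these three, which gives a self-stress $k'$. Apply (12) to $k+tk'$, replace $v_j$ by $v_j/t$ for $j>3$, and let $t\to0$. We find that

$$\mathcal DP(c;w)=0\quad\text{if }w_i\perp k_i\text{ for }i=1,2,3, \tag{13}$$

whatever the remaining $w_j$ are.

Suppose first that the points lie on a line with direction $e$. Choose nonzero $\mu_1,\mu_2,\mu_3$ with $\sum\mu_i=0$ and $\sum\mu_ix_i=0$. For generic $w$, take $v\neq0$ orthogonal to $e$ and to $\sum\mu_iw_i/(e\cdot w_i)$. Then $k_i=\mu_i[v-e\,(v\cdot w_i)/(e\cdot w_i)]$ is a self-stress with $k_i\perp w_i$. Hence $P=\mathcal DP(0;\cdot)=0$, a contradiction.

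For a triangle, $k_i=\tau_il_i-\tau_{i-1}l_{i-1}$ is a self-stress. The conditions $k_i\perp w_i$ form a linear system for $\tau$ with determinant $Q(w)$, and at a generic zero of $Q$ all $\tau_i$ are nonzero. So $Q$ divides $\mathcal DP(c;\cdot)$ for every $c$.

**Lemma.** *Let $P(u_1,u_2,u_3)$ be full. If $Q$ divides $\mathcal DP(c;\cdot)$ for every $c$, then $P$ is a constant multiple of $Q$.*

*Proof.* Put $\partial_c=\sum_ic\cdot\partial_i$. The hypothesis passes to the homogeneous parts of $P$ and to the full part of $\partial_cP$. Taking $c=0$ gives $P=QG$, which settles degree 3. Suppose that $P\ne0$ is a homogeneous solution of least degree $d\ge4$.

The full part of $\partial_cP$ is $\partial_cP-\sum_i(c\cdot\partial_iQ)\,G|_{u_i=0}$, and it vanishes where $Q$ does. Therefore

$$\sum_i\big(G-G|_{u_i=0}\big)\,\partial_iQ=0\quad\text{when }Q=0 .$$

Insert $u_i=s_i\xi_i$ with $\xi$ rigid, and put $\gamma(s)=G(s_1\xi_1,s_2\xi_2,s_3\xi_3)$. At $\xi$ we have $\partial_1Q=p_2(p_3l_1-p_1l_3)$ and its cyclic permutations. These three vectors sum to zero, and for generic $\xi$ they satisfy no other linear relation. Thus $(\gamma-\gamma|_{s_i=0})/s_i$ does not depend on $i$, so all coefficients of the homogeneous polynomial $\gamma$ are equal. In particular,

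$$G(\xi_1,0,0)=G(0,\xi_2,0)=G(0,0,\xi_3).$$

A rotation about $x_2$ changes $\xi_1$ by any vector orthogonal to $l_1$ and leaves $\xi_2$ fixed. A rotation about $x_3$ does the same with $l_3$ and $\xi_3$. Hence $G(\cdot,0,0)$ is constant. Being homogeneous of positive degree, it is zero, and so $\gamma=0$. It follows that $Q$ divides $G$.

Now $P=Q^jG'$ with $j\ge2$ and $Q\nmid G'$. Then $\partial_cP$ is full and has degree at least 5, so it vanishes by minimality. This gives $jG'\partial_cQ=-Q\,\partial_cG'$. That is impossible, since $Q$ is irreducible and $\partial_cQ$ is a nonzero quadratic for some $c$. ∎

For $M=3$ the lemma contradicts the removal of the multiples of $Q$. For $M\ge4$, differentiate (13) once in each $w_j$ with $j>3$. The lemma applies to the resulting polynomial in $u_1,u_2,u_3$ and gives $P=Q\,G(u_4,\dots,u_M)$. Two of the first three points form another non-degenerate triangle with $x_4$, and its polynomial $Q'$ must also divide $P$. But $Q'$ is irreducible, differs from $Q$, and involves variables absent from $G$. So $P=0$, again a contradiction.

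Only terms with one or two points remain. For $n=3$ we are done. A one-point cubic averages to zero, and the axisymmetric polynomials quadratic in one velocity and linear in the other form a space of dimension four. That space is spanned by the corresponding parts of (5) and of the three terms in (7). From now on $n\ne3$.

For the pair $x=(-Rm/2,Rm/2)$ with $|m|=1$, expand $P_x(a,b)$ in spherical harmonics of $m$. The expansion is finite. Let $\phi(a,b;m)$ be its component of degree $\ell$. It is full, invariant under simultaneous rotations of $a,b,m$, and multiplied by $(-1)^\ell$ when $a$ and $b$ are exchanged.

In (11) take $k_2=-k_1=\kappa m$. The angular integral multiplies each component by $i^\ell j_\ell(\kappa R)$. For distinct pairs $(\ell,R)$ these functions of $\kappa$ are linearly independent, being Fourier transforms of Legendre polynomials on the intervals $[-R,R]$. Each component therefore satisfies separately

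$$[\mathcal A_1\mathcal A_2\phi](c,c;m)=0 . \tag{14}$$

Take $m$ along the third axis, and write $a=(X,z)$ and $b=(Y,z')$ with $X,Y\in\mathbb R^2$. By linearity, $\mathcal A_1$ may be any polynomial in $\partial_X$ and $\partial_z^2$ without constant term, and likewise for $\mathcal A_2$.

Let $\mathcal B$ be one of $\partial_{X_1},\partial_{X_2},\partial_z^2$, and $\mathcal B'$ one of the analogous operators in $b$. Put $\partial_\pm=\partial_z\pm\partial_{z'}$. By (14) and its derivatives in $c$, every polynomial in $\partial_X,\partial_Y,\partial_z^2,\partial_{z'}^2,\partial_+$ annihilates $\mathcal B\mathcal B'\phi$ at the origin. These polynomials include $\partial_+\partial_-$ and $\partial_-^2$, hence all multiples of $\partial_+$ and all even powers of $\partial_-$. So $\mathcal B\mathcal B'\phi$ depends on $z,z'$ only through $D=z-z'$, and it is odd in $D$.

The common kernel $\mathcal T$ of the operators $\mathcal B\mathcal B'$ is spanned by the monomials whose $a$-factor is $1$ or $z$, or whose $b$-factor is $1$ or $z'$. The operator $\partial_+$ maps $\mathcal T$ onto itself. Subtracting an element of $\mathcal T$ thus makes $\phi$ a function of $X,Y,D$, and the part even in $D$ lies in $\mathcal T$ as well. Hence

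$$\phi=\phi^0+\psi,\qquad \phi^0\in\mathcal T,\qquad \psi=\sum_{j\ \rm odd}D^j\psi_j(X,Y). \tag{15}$$

By averaging, both parts may be taken to have the degree and the symmetries of $\phi$. Axial symmetry forces each $\psi_j$ to have even degree. So $\psi=0$ when $n$ is even.

For odd $n\ge5$ we need the second family of test flows. There is no one-point term in this case. Take a sum of $n$ Beltrami waves $\eta_je^{i\lambda k_j\cdot r}$, with independent complex amplitudes, plus its complex conjugate. Here

$$|k_j|=1,\qquad ik_j\times\eta_j=\eta_j,\qquad \textstyle\sum_jk_j=0 .$$

Put $K_S=\sum_{j\in S}k_j$. The coefficient of the product of the $n$ amplitudes in (9) is

$$\sum_{R,\ell}\sum_S(-i)^\ell j_\ell(\lambda R|K_S|)\,\Big[\prod_{j\in S}(\eta_j\cdot\partial_a)\prod_{j\notin S}(\eta_j\cdot\partial_b)\,\phi_{R,\ell}\Big](\hat K_S)=0 \tag{16}$$

for all $\lambda>0$. A set $S$ and its complement $S^c$ contribute equally.

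For odd $n$ no closed polygon with unit sides $k_j$ is collinear. These polygons therefore form a real-analytic manifold, which is connected [11].

Fix $S$ with $2\le|S|\le n-2$, and let $S'\ne S,S^c$. There are $i\in S$ and $j\notin S$ that lie both in $S'$ or both outside it. Choose a polygon in which $K_{S\setminus i}$, $k_i+k_j$ and $K_{S^c\setminus j}$ form an equilateral triangle of unit side. Rotating $k_i$ and $k_j$ about their sum changes $|K_S|$ and leaves $K_{S'}$ fixed.

Hence $R|K_S|\ne R'|K_{S'}|$ on an open dense set of polygons. By independence of the Bessel functions, the square bracket in (16) vanishes for this $S$ on that set, and by continuity wherever $K_S\ne0$. At fixed $K_S=\kappa m$ with $0<\kappa<2$, the waves inside and outside $S$ can be varied independently.

For a group of at least three waves with such a fixed sum, the products of the $\eta_j$ span all symmetric tensors. To see this, parametrize the complexified sphere by

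$$k=\tfrac12\eta'(\zeta)+s\,\eta(\zeta),\qquad \eta(\zeta)=\big(1-\zeta^2,\;i(1+\zeta^2),\;2\zeta\big),$$

so that $ik\times\eta=\eta$. Start at a real configuration with $k_1,k_2,k_3$ distinct. It is a smooth point of the constraint, so a holomorphic function that vanishes on the real solutions vanishes on the nearby complex ones. Since $\eta(\zeta_1),\eta(\zeta_2),\eta(\zeta_3)$ form a basis, the constraint can be solved for $s_1,s_2,s_3$ with all the $\zeta_j$ free. The vectors $\eta(\zeta)$ span $\mathbb C^3$, and the claim follows.

For a group of two waves write $k_{1,2}=m\cos\theta\pm e\sin\theta$ with $e\perp m$, and put $w=m\times e$. Then $\eta_{1,2}=w-ie\cos\theta\pm im\sin\theta$. The operator $(\eta_1\cdot\partial_a)(\eta_2\cdot\partial_a)$ is a polynomial in $\cos\theta$ with constant term $(w\cdot\partial_X)^2+\partial_z^2$.

Let $\phi_d$ be the part of $\phi$ of degree $d$ in $a$. We have shown that

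$$\phi_d=0\quad(3\le d\le n-3),\qquad \big[(w\cdot\partial_X)^2+\partial_z^2\big]\phi_2=0 \tag{17}$$

for every horizontal unit vector $w$.

We now deduce that $\psi\in\mathcal T$. The part of $D^j\psi_j$ of degree $\alpha$ in $X$ contributes to each of the degrees $\alpha,\dots,\alpha+j$ in $a$, and different pairs $(j,\alpha)$ cannot cancel. The polynomial $\phi^0$ contributes only to the degrees $0,1,n-1,n$. By (17) and the exchange symmetry, it therefore suffices to prove that $\phi_2=0$.

Each $\phi_d$ is an eigenfunction of the squared angular momentum acting on $(a,b)$. The part of that operator which raises the degree in $(z,z')$ by two is $-T$, where

$$T=z^2\partial_X^2+2zz'\,\partial_X\cdot\partial_Y+z'^2\partial_Y^2 .$$

So $T$ annihilates the part of $\phi_d$ of highest degree in $(z,z')$.

Let $n\ge7$. By (17), only terms with $j=1$ and degree at most one in $X$ or in $Y$ can occur in $\psi$. Then

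$$\phi_2=z\,|Y|^{n-3}(\gamma\,X\cdot Y+\gamma'X\wedge Y),\qquad X\wedge Y=X_1Y_2-X_2Y_1 .$$

Since $T\phi_2=0$, this is harmonic in $Y$, and so it is zero.

Let $n=5$. The rotation by $\pi$ about the first axis multiplies $\phi$ by $(-1)^\ell$, and $\phi$ is odd in $(z,z')$. Thus reflection in a vertical plane multiplies $\phi$ by $(-1)^{\ell+1}$. For odd $\ell$ the general $\psi$, modulo $\mathcal T$, is

$$\gamma_1D^5+D^3\big[\gamma_2(|X|^2+|Y|^2)+\gamma_3X\cdot Y\big]+D\big[\gamma_4|X|^2|Y|^2+\gamma_5(X\cdot Y)(|X|^2+|Y|^2)+\gamma_6(X\cdot Y)^2\big].$$

Condition (17) gives $\gamma_6=0$, $\gamma_2=-10\gamma_1$ and $\gamma_4=30\gamma_1$. Hence

$$\phi_2=10\gamma_1(|X|^2-z^2)(z'^3-3z'|Y|^2)+z\,(X\cdot Y)(3\gamma_3z'^2+\gamma_5|Y|^2).$$

The Laplacian in $a$ commutes with rotations. It maps $\phi_2$ to $20\gamma_1|b|^3\cos3\vartheta$, where $\vartheta$ is the polar angle of $b$. This is not a single spherical harmonic, so $\gamma_1=0$. Applying $T$ gives first $\gamma_3=0$ and then $\gamma_5=0$.

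For even $\ell$ we have $\phi^0=0$, because the axisymmetric elements of $\mathcal T$ are even under the reflection. In this case

$$\phi=(X\wedge Y)\Big\{\gamma_1D^3+D\big[\gamma_2(|X|^2+|Y|^2)+\gamma_3X\cdot Y\big]\Big\},$$

and (17) gives $\gamma_3=0$. Writing $\Lambda=(a\times b)\cdot m$, we obtain

$$\phi_2=\Lambda\,(a\cdot m)\big[(3\gamma_1-\gamma_2)(b\cdot m)^2+\gamma_2|b|^2\big],\qquad \phi_1=-\Lambda\,(b\cdot m)\big[(\gamma_1-\gamma_2)(b\cdot m)^2+\gamma_2|b|^2\big].$$

The spherical Laplacian in $m$ of $\Lambda(a\cdot m)(b\cdot m)^2$ contains $\Lambda(a\cdot b)(b\cdot m)$, which is absent from $\phi_2$. So $\gamma_2=3\gamma_1$. If $\gamma_1\neq0$, then $\phi_2$ has $\ell=2$ while $\phi_1$ has a component with $\ell=4$, which is impossible. Thus $\phi_2=0$ in all cases.

We conclude that $\phi\in\mathcal T$ for every $n\ne3$. For $n=2$ this leaves a multiple of $(a\cdot m)(b\cdot m)$. That is not a single harmonic in $m$, so $\phi=0$.

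For $n\ge4$, $\phi$ consists of a term $(a\cdot m)\,G(b;m)$ and its image under exchange. Each $m_iG$ is a spherical harmonic of degree $\ell$. Extend $G$ homogeneously in $m$, with degree $\ell-1$. Then

$$0=\nabla_m^2(m_iG)=2\,\partial G/\partial m_i+m_i\nabla_m^2G .$$

The gradient of $G$ is radial, so $G$ is constant on the sphere. By rotational invariance it is a multiple of $|b|^{n-1}$, and $\phi$ is the identity (5).

What is left of (10) is a multiple of $\langle|u|^n\rangle$. It vanishes by (9) applied to a constant flow. This completes the proof of the theorem.

The theorem has two further consequences. First, *a law written with velocity differences alone cannot contain $\bar h$.* Suppose that $F$ is unchanged when a constant $c$ is added to all the velocities. In its cubic part, only the terms with $C_j$ are odd under reflection. The reduction (10) does not use incompressibility. So the mean of these terms must be unchanged when $c$ is added to any periodic field, solenoidal or not. For the field $a\cos(k\cdot r)$ the change is

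$$(a\cdot\hat k)\,\big[(a\times c)\cdot\hat k\big]\sum_jC_j\,j_2(|k|R_j),$$

which forces all $C_j=0$. The undifferenced velocity in the 2/15 law therefore cannot be removed by using more points.

Second, *there are no additional nonlinear relations.* Take finitely many homogeneous polynomials whose means converge along one inertial sequence. Their means in mixtures of test flows form a convex set containing zero. Since (9) implies (7), this set has interior in the subspace annihilated by the laws (7). The mixtures used to derive (9) then fill an open part of the affine space defined by those laws. Any polynomial relation among the limiting means, such as a proposed exact closure, must therefore follow from the linear laws.

The theorem concerns equalities that follow from the equations and the statistical symmetries. It does not assume ergodicity, and it does not assert that nonzero fluxes occur. It does not cover absolute moments, or observables that contain gradients, the pressure or integrals over separations.

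In conclusion, the tensor (2) carries all the exact dynamical information contained in finite-point velocity correlations of isotropic turbulence. Any further relation among these correlations, beyond the kinematic ones, must rest on an additional physical assumption.

---

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **32**, 16 (1941).

[2] O. G. Chkhetiani, JETP Lett. **63**, 808 (1996).

[3] V. S. L'vov, E. Podivilov and I. Procaccia, arXiv:chao-dyn/9705016 (1997).

[4] T. Gomez, H. Politano and A. Pouquet, Phys. Rev. E **61**, 5321 (2000); S. Kurien, arXiv:nlin/0207018; S. Kurien, M. A. Taylor and T. Matsumoto, J. Fluid Mech. **515**, 87 (2004).

[5] J. Duchon and R. Robert, Nonlinearity **13**, 249 (2000); G. L. Eyink, Nonlinearity **16**, 137 (2003); J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Commun. Math. Phys. **367**, 1045 (2019).

[6] R. J. Hill, J. Fluid Mech. **434**, 379 (2001); V. Yakhot, Phys. Rev. E **63**, 026307 (2001).

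[7] G. Falkovich, I. Fouxon and Y. Oz, J. Fluid Mech. **644**, 465 (2010).

[8] M. Carbone and M. Wilczek, arXiv:2112.12820.

[9] A. Shevyakov, arXiv:2609.23772.

[10] S. Daneri and L. Székelyhidi Jr., Arch. Ration. Mech. Anal. **224**, 471 (2017).

[11] M. Kapovich and J. J. Millson, J. Differential Geom. **44**, 479 (1996).
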